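\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\gX}{\mathsf{X}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gT}{\mathsf{T}}
\numberwithin{equation}{section}

\begin{document}

\title[Exact Synthesis without Ancillas and Dyadic Approximation]
{Exact Synthesis without Ancillas and Dyadic Approximation in Orthogonal and Unitary Groups}
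\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the groups $\mathrm{O}_N(\Z[\frac12])$ and $\mathrm{U}_N(\Z[\frac1{\sqrt2},i])$ uniformly in the rank $N$. We show that a matrix with denominator $2^k$ is a product of $O(N^3(k+\log N))$ standard generators of the same group, and that such a product can be found in expected polynomial time. The earlier bounds are exponential in $N$. As an application, exact synthesis of Clifford+$T$ operators without ancillas needs a number of gates which is singly, rather than doubly, exponential in the number of qubits. We also show that every special orthogonal or unitary matrix of large rank lies within $\varepsilon$ of an element of these groups with $k=O(\log(N/\varepsilon))$, and that this order is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about an arithmetic group is how the length of a word in its generators compares with the size of the matrix that the word represents. For the orthogonal and unitary groups over dyadic rings, this is the exact synthesis problem of quantum computation, where the rank is exponential in the number of qubits and the dependence on the rank is the main issue. We prove that this dependence is polynomial. The next three subsections state the results and place them in the literature.

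\subsection{Word lengths}

Let $\omega=e^{2\pi i/8}$. We treat two cases together:

\begin{tabular}{ll}
(Case I, Orthogonal) & $\cO=\Z$,\\
(Case II, Unitary) & $\cO=\Z[\omega]$.
\end{tabular}

\noindent Put $R=\cO[\frac12]$ and $G_N=\{g\in\mathrm{GL}_N(R):g^{\ast}g=1_N\}$. Let $d(g)$ be the least integer $k\geq0$ for which $2^kg$ has entries in $\cO$. The group $G_N$ is generated by the matrices listed in \eqref{generators}, each of which moves at most four coordinates. In Case II this is a theorem of Giles and Selinger \cite{GS}, following the case $N=2$ of Kliuchnikov, Maslov and Mosca \cite{KMM1}. In Case I it is due to Amy, Glaudell and Ross \cite{AGR}. We denote the word length by $\ell(g)$.

These proofs reduce the columns of $g$ one after another. Each reduction can multiply the exponent $d$ of the remaining columns by a constant. The resulting bounds are $O(3^N(k+1))$ in Case II \cite{GS} and $O(2^N(k+1))$ in Case I \cite{AGLR}, where $k=d(g)$. Our main theorem removes the exponential growth.

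\begin{thm}
\label{theorem 1.1}
(Theorem \ref{theorem 5.2}) Let $N\geq2$ and $g\in G_N$ with $d(g)=k$. Then
\begin{equation}
\ell(g)=O\left(N^3(k+\log N)\right),
\end{equation}
with an absolute implied constant. A word of this length can be computed by a randomized algorithm in expected time polynomial in $N$ and $k$.
\end{thm}

The closest earlier result is due to Kliuchnikov \cite{K}, and was carried over to Case I in \cite{AGLR}. It writes the doubled matrix $\left[\begin{smallmatrix}0&g\\ g^{\ast}&0\end{smallmatrix}\right]\in G_{2N}$ as a product of $N$ commuting reflections, and hence of $O(N^2(k+1))$ generators. This is enough to implement $g$ when ancillas are available. It does not give a word for $g$, or for $\diag[g,1_N]$, because the factor $g^{\ast}$ is left on the second half of the space. To our knowledge, no bound for $\ell(g)$ polynomial in $N$ and $k$ was known.

We describe the proof. Over the fraction field of $R$, one can factor $g$ into at most $N$ quasi-reflections by Gaussian elimination on $1-g$, as in Wall \cite{W}. The intermediate entries are ratios of minors, so they have polynomial bit length, as in Edmonds \cite{E}. The difficulty is that the factors have odd denominators and do not belong to $G_N$. We overcome it in two steps. First, we choose the pivots so that each intermediate matrix is integral over $R$ on a hyperplane. Secondly, we show that the normal vector of this hyperplane lies in the span of boundedly many orthonormal vectors over $R$, once boundedly many coordinates are added. Each quasi-reflection can then be replaced by boundedly many reflections over $R$. All the errors made in these replacements collect in a group of bounded rank, where the column method is efficient.

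\subsection{Circuits without ancillas}

Let $N=2^n$ and consider Case II. By \cite{GS}, for $n\geq4$ the operators of ancilla-free Clifford+$T$ circuits on $n$ qubits are exactly the elements of $G_N$ of determinant one.

\begin{thm}
\label{theorem 1.2}
(Theorem \ref{theorem 5.3}) In Case II, every $g\in G_{2^n}$ with $\det g=1$ and $d(g)=k$ is the operator of a Clifford+$T$ circuit with no ancillas and $O(8^nn(k+n))$ gates.
\end{thm}

The circuits of \cite{GS} have $O(3^{2^n}n(k+1))$ gates. Those of \cite{K} have $O(4^nn(k+1))$ gates, but use ancillas. Some exponential dependence on $n$ is necessary, see Theorem \ref{theorem 6.3}.

\subsection{The dyadic approximation}

One may also ask how large the denominator must be for $G_N$ to approximate every element of the compact group. We write $\|\cdot\|$ for the operator norm.

\begin{thm}
\label{theorem 1.3}
(Theorems \ref{theorem 6.2}, \ref{theorem 6.3}) Let $N\geq48$ and $0<\varepsilon\leq\frac12$. Let $u\in\mathrm{SO}(N)$ in Case I and $u\in\mathrm{SU}(N)$ in Case II. There is $g\in G_N$ with
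\begin{equation}
\|g-u\|\leq\varepsilon,\qquad d(g)=O(\log(N/\varepsilon)).
\end{equation}
The order $\log(N/\varepsilon)$ is best possible.
\end{thm}

For a fixed group, bounds of order $\log(1/\varepsilon)$ follow from the spectral gap, see Ghosh, Gorodnik and Nevo \cite{GGN}. The constants there depend on the group. Schmutz \cite{S} gave explicit bounds for rational approximation in $\mathrm{O}(N)$ and $\mathrm{U}(N)$, with an exponent that grows with $N$. A single unit vector can be rounded by completing its norm with four squares, which is the method of \cite{KMM2,K}. We use this idea too. The new point is to round a positive proportion of all the columns at once while keeping them exactly orthogonal.

The paper is arranged as follows. Section \ref{section 2} fixes the notation and recalls the reduction of one column. Section \ref{section 3} constructs the orthonormal vectors mentioned above, and Section \ref{section 4} carries out the elimination. The two are combined in Section \ref{section 5} to bound word lengths and circuit sizes. Section \ref{section 6} contains the approximation theorem and the lower bounds.

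\section{The Groups and their Generators}
\label{section 2}

\subsection{Notation}

Let $E$ be the fraction field of $\cO$. The ring $\cO$ is Euclidean and has a single prime above $2$. The primes of $R$ are the odd primes of $\cO$, and they are unramified over $\Q$. Vectors are columns, $e_1,e_2,\dots$ is the standard basis, and $X^{\ast}$ is the conjugate transpose of $X$. We regard $R^m$ as a submodule of $R^{m+c}$ by appending zeros. Implied constants are absolute unless a subscript indicates otherwise.

The letter $\tau$ runs over the following embeddings of $E$: the identity in Case I, and the identity together with $\omega\mapsto-\omega$ in Case II. They commute with complex conjugation. They identify $\cO$ with a lattice in $\R$ or $\C^2$, so that any family $(z_\tau)_\tau$ can be approximated within $O(2^{-j})$ by one element of $2^{-j}\cO$. For $x\in E$ set $[x]=\max_\tau|\tau x|$. The \emph{coordinates} of $x$ are the rational numbers $a_j$ with $x=\sum_{j=0}^3a_j\omega^j$, where only $a_0$ occurs in Case I. Taking traces shows that $|a_j|\leq[x]$.

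For a matrix $X$ over $R$ we define $d(X)$ as in the introduction. Then $d(XY)\leq d(X)+d(Y)$. The \emph{size} $s(X)$ is the least integer $s\geq1$ such that $d(X)\leq s$ and $[x]\leq2^s$ for every entry $x$. As the norm of a nonzero algebraic integer is at least one in absolute value,
\begin{equation}
\label{liouville}
|\tau x|\geq2^{-3s(x)}\qquad(0\neq x\in R).
\end{equation}

A \emph{frame} is a matrix $F$ over $R$ with $F^{\ast}F=1$. We allow the frame with no columns. If a matrix $F$ over $E$ satisfies $F^{\ast}F=1$, then so does each $\tau F$, and hence $[x]\leq1$ for all its entries. A hermitian matrix $Q$ is \emph{totally positive} if each $\tau Q$ is positive definite.

\subsection{The reduction of a column}

Put
\[
\gX=\left[\begin{array}{cc}0&1\\1&0\end{array}\right],\qquad
\gH=\frac1{\sqrt2}\left[\begin{array}{cc}1&1\\1&-1\end{array}\right],\qquad
\gT=\left[\begin{array}{cc}1&0\\0&\omega\end{array}\right],\qquad \gZ=\gT^4.
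\]
For a $t\times t$ matrix $Q$ and distinct indices $a_1,\dots,a_t$, let $Q_{[a_1,\dots,a_t]}$ act by $Q$ on these coordinates and trivially on the others. The generators of $G_N$ are
\begin{equation}
\label{generators}
\begin{array}{ll}
(-1)_{[a]},\quad\gX_{[a,b]},\quad(\gH\otimes\gH)_{[a,b,c,d]}&\text{ Case I,}\\
\omega_{[a]},\quad\gX_{[a,b]},\quad\gH_{[a,b]}&\text{ Case II,}
\end{array}
\end{equation}
together with their inverses.

\begin{lem}[\cite{GS,AGR}]
\label{lemma 2.1}
Let $v\in R^m$ with $v^{\ast}v=1$ and $d(v)\leq k$. There is $w\in G_m$ with
\[
wv=e_m,\qquad\ell(w)=O(m(k+1)),\qquad d(w)=O(k+1).
\]
\end{lem}

\begin{proof}
We recall the argument in order to record the bound on $d(w)$.

In Case I, let $k\geq1$. The number of odd entries of $2^kv$ is divisible by $4$. Change signs so that they are all congruent to $1$ modulo $4$, split them into groups of four, and apply $\gH\otimes\gH$ to each group. All entries become even.

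In Case II, suppose $\sqrt2^{\,j}v$ is integral with $j\geq1$. The row operation lemma and the column lemma of \cite{GS} show that the entries not divisible by $\sqrt2$ can be split into pairs, and that a word of bounded length in $\gH,\gT$ on each pair makes both entries divisible by $\sqrt2$.

In both cases one stage uses $O(m)$ generators. Its blocks are disjoint, so its matrix has bounded $d$. After at most $2k$ stages the vector is integral. It is then a root of unity times a basis vector.
\end{proof}

For frames $F,F'\in\Mat_{m,t}(R)$ with $F^{\ast}F'=0$, we define
\begin{equation}
\label{swap}
S(F,F')=1_m-(F-F')(F-F')^{\ast}\in G_m.
\end{equation}
It exchanges $F$ with $F'$ and fixes every vector orthogonal to both.

\begin{lem}
\label{lemma 2.2}
$\text{ }$\\
(1) If $d(F),d(F')\leq k$, then $d(S(F,F'))\leq2k$ and $\ell(S(F,F'))=O(tm(k+1))$.\\
(2) Let $m\geq c$ and $g\in G_m$ with $d(g)\leq k$. There is $w\in G_m$ with $\ell(w)=O_c(m(k+1))$ such that $wg=\diag[g',1_c]$ and $d(g')=O_c(k+1)$. In particular, $\ell(g)=O_c(k+1)$ when $m=c$.
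\end{lem}

\begin{proof}
The matrix $S(F,F')$ is the product of the matrices $S(v,v')$, where $v,v'$ are corresponding columns. Apply Lemma \ref{lemma 2.1} to $v$, and then to the image of $v'$, which lies in $R^{m-1}$ and has $d=O(k+1)$. This conjugates $S(v,v')$ to $\gX_{[m-1,m]}$ by a word of length $O(m(k+1))$, and proves (1). For (2), apply Lemma \ref{lemma 2.1} to the last $c$ columns in turn.
\end{proof}

\section{Sums of Squares and Orthonormal Frames}
\label{section 3}

The aim of this section is Proposition \ref{proposition 3.4}, which places boundedly many arbitrary vectors in the span of a frame with boundedly many columns.

\subsection{Sums of hermitian squares}

\begin{lem}
\label{lemma 3.1}
Let $a,b\in\Z$ with $a\geq2|b|$, and $b=0$ in Case I. Then $a+b\sqrt2=z^{\ast}z$ for some $z\in\cO^8$.
\end{lem}

\begin{proof}
Since $|1\pm\omega|^2=2\pm\sqrt2$, we have $a+b\sqrt2=(a-2|b|)+|b|\cdot|1\pm\omega|^2$. Write each of $a-2|b|$ and $|b|$ as a sum of four squares.
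\end{proof}

The hypothesis $a\geq 2|b|$ holds whenever $a\pm b\sqrt2$ both lie between $0.9D$ and $1.1D$ for some $D>0$.

\begin{lem}
\label{lemma 3.2}
Let $Q\in\Mat_t(R)$ be hermitian and totally positive. Then $Q=Z^{\ast}Z$ for a matrix $Z$ over $R$ with $O_t(1)$ rows and $s(Z)=O_t(s(Q))$.
\end{lem}

\begin{proof}
Let $s=s(Q)$. By \eqref{liouville} applied to $\det Q$, all eigenvalues of the matrices $\tau Q$ are at least $2^{-O_t(s)}$. Choose $\mu=4^{-j}$ smaller than all of them, with $0\leq j=O_t(s)$. By approximating the hermitian square roots of the matrices $\tau Q-\mu1_t$ simultaneously, we find $Z_0\in\Mat_t(R)$ of size $O_t(s)$ with
\[
Q-Z_0^{\ast}Z_0=\mu(1_t+Q_1),\qquad[x]\leq\frac1{100t}\text{ for every entry }x\text{ of }Q_1.
\]
Choose $e=O_t(s)$ such that $Q_2=4^e(Q-Z_0^{\ast}Z_0)$ has entries in $\cO$, and put $D=4^e\mu$.

For $a<b$, write the $(a,b)$ entry of $Q_2$ as $\sum_hc_h\omega^h$, so that $|c_h|\leq D/(100t)$. Subtract from $Q_2$ all the matrices
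\[
|c_h|\cdot vv^{\ast},\qquad v=e_a+\mathrm{sgn}(c_h)\,\omega^{-h}e_b.
\]
Each of these is a sum of four matrices $zz^{\ast}$ with $z\in\cO^t$. What remains is diagonal, and the conjugates of its diagonal entries differ from $D$ by at most $D/100+D/25$. Lemma \ref{lemma 3.1} applies to these entries. Hence $Q_2=Z_1^{\ast}Z_1$ with $Z_1$ over $\cO$ having $O_t(1)$ rows. We take for $Z$ the rows of $Z_0$ and of $2^{-e}Z_1$. The equation $Z^{\ast}Z=Q$ bounds its entries.
\end{proof}

\subsection{Frames containing given vectors}

\begin{lem}
\label{lemma 3.3}
Let $b_1,\dots,b_t\in R^m$ have size at most $s$, where $s\geq\log m$. There are matrices $V,V'$ over $R$ of size $O_t(s)$ such that $V'V=1$ and the columns of $V$ form a basis of the $E$-span of $b_1,\dots,b_t$.
\end{lem}

\begin{proof}
First consider one vector $b\neq0$. Multiply it by $2^s$ and divide it by a generator $\gamma$ of the ideal of $\cO$ spanned by its entries. In Case II we first multiply $\gamma$ by a power of $1+\sqrt2$ so that the two numbers $|\tau\gamma|$ have bounded ratio. Then $|\tau\gamma|\gg1$, and the resulting vector $v\in\cO^m$ has size $O(s)$. There is a row $v'$ over $\cO$ with $v'v=1$. Fix an index $a$ with $v_a\neq0$. We may reduce the other entries of $v'$ modulo the integer $N_{E/\Q}(v_a)$, which is a multiple of $v_a$, and then solve for $v'_a$. This gives $s(v')=O(s)$.

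Now suppose that $V,V'$ have been found for the first few vectors. Replace the next vector $b$ by $b-VV'b$. If the result is zero, there is nothing to do. Otherwise construct $v,v'$ from it as above. We have $V'v=0$. Append the column $v$ to $V$ and the row $v'(1-VV')$ to $V'$. Each of the $t$ steps multiplies the size by a bounded factor.
\end{proof}

\begin{prop}
\label{proposition 3.4}
For each $t$ there is an integer $c(t)$ with the following property. Given at most $t$ vectors in $R^m$ of size at most $s$, where $s\geq\log m$, there is a frame $Y$ in $R^{m+c(t)}$ such that:\\
(1) $Y$ has at most $c(t)$ columns and $d(Y)=O_t(s)$,\\
(2) the given vectors lie in the span of the columns of $Y$.
\end{prop}

\begin{proof}
We may assume that the vectors are not all zero. Take $V,V'$ from Lemma \ref{lemma 3.3} and put $Q=V^{\ast}V$. This is totally positive. Choose $\mu=4^{-j}$ with $0\leq j=O_t(s)$ such that $Q-\mu$ is totally positive. By Lemma \ref{lemma 3.2} we can write
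\begin{equation}
\label{alpha}
Q-\mu=\alpha^{\ast}\alpha,
\end{equation}
where $\alpha$ has $O_t(1)$ rows and size $O_t(s)$.

We claim that there is a frame $F$ in $R^{m+O_t(1)}$ with $d(F)=O_t(s)$ and $F^{\ast}V=\alpha$. The matrix $X_0=VQ^{-1}\alpha^{\ast}$ over $E$ satisfies $X_0^{\ast}V=\alpha$ and $X_0^{\ast}X_0=\alpha Q^{-1}\alpha^{\ast}$. The nonzero eigenvalues of the last matrix are those of $Q^{-1}\alpha^{\ast}\alpha=1-\mu Q^{-1}$. Thus all eigenvalues of the matrices $\tau(1-X_0^{\ast}X_0)$ are at least $2^{-O_t(s)}$. Take $X_1$ over $2^{-j'}\cO$ whose entries are within $O(2^{-j'})$ of those of $X_0$ under every $\tau$. Define a matrix $X$ over $R$ by
\[
X^{\ast}=X_1^{\ast}+(\alpha-X_1^{\ast}V)V'=X_1^{\ast}+(X_0-X_1)^{\ast}VV'.
\]
Then $X^{\ast}V=\alpha$ and $\|\tau(X-X_0)\|\leq2^{O_t(s)-j'}$. For a suitable $j'=O_t(s)$ the matrix $1-X^{\ast}X$ is therefore totally positive. Write it as $Z^{\ast}Z$ by Lemma \ref{lemma 3.2}. The frame $F=\left[\begin{smallmatrix}X\\Z\end{smallmatrix}\right]$ proves the claim.

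Finally put $F'=2^j(V-F\alpha)$. Then $F^{\ast}F'=0$, and by \eqref{alpha} we have $F'^{\ast}F'=4^j(Q-\alpha^{\ast}\alpha)=1$. So $Y=[\,F\ \ F'\,]$ is a frame,and $V=F\alpha+2^{-j}F'$.
\end{proof}

\section{Elimination with Cyclic Denominators}
\label{section 4}

In this section we factor $g$ over the field $E$ and control the denominators prime by prime.

\subsection{The elimination step}

Let $W\in\mathrm{GL}_N(E)$ with $W^{\ast}W=1$, and put $A=1-W$. Then $A+A^{\ast}=A^{\ast}A$. Take $x\in E^N$ with $Ax\neq0$, and set $\delta=Ax$ and $\lambda=x^{\ast}Ax$. We have $\lambda+\overline\lambda=\delta^{\ast}\delta\neq0$, so we can define
\begin{equation}
\label{step}
A'=A-\lambda^{-1}(Ax)(x^{\ast}A),\qquad W'=1-A'.
\end{equation}
The following lemma is classical, see \cite{W}.

\begin{lem}
\label{lemma 4.1}
We have $W'^{\ast}W'=1$ and $\mathrm{rank}(A')<\mathrm{rank}(A)$.
\end{lem}

\begin{proof}
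Since $x^{\ast}A=-\delta^{\ast}W$, we have $W'=(1-\lambda^{-1}\delta\delta^{\ast})W$. The first factor is unitary because $\lambda+\overline\lambda=\delta^{\ast}\delta$. The kernel of $A'$ contains both $x$ and the kernel of $A$.
\end{proof}

\subsection{The local computation}

For a prime $\fp$ of $R$ with valuation $v_\fp$, let $e_\fp(A)$ be the least integer $e\geq0$ such that all entries of $A$ have valuation at least $-e$. We call $\fp$ a \emph{pole} of $A$ if $e_\fp(A)>0$.

\begin{defn}
\label{definition 4.2}
The matrix $A$ has \emph{cyclic denominators} if, for every $\fp$, all its $2\times2$ minors have valuation at least $-e_\fp(A)$. A \emph{pivot} for $A$ is a vector $x\in\cO^N$ such that $Ax\neq0$ and $v_\fp(x^{\ast}Ax)=-e_\fp(A)$ at every pole $\fp$.
\end{defn}

\begin{lem}
\label{lemma 4.3}
Assume that $A=1-W$ has cyclic denominators and that $x$ is a pivot. Then:\\
(1) $A'$ has cyclic denominators, and it has no pole in common with $A$,\\
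(2) if $y\in R^N$ and $x^{\ast}Ay=0$, then $Wy=W'y\in R^N$.
\end{lem}

\begin{proof}
The entries of $A'$ are
\[
A'_{ab}=\lambda^{-1}\sum_{i,j}\overline{x}_ix_j\left(A_{ij}A_{ab}-A_{aj}A_{ib}\right).
\]
At a pole $\fp$ of $A$, the sum has valuation at least $-e_\fp(A)=v_\fp(\lambda)$. Hence $A'$ is integral at $\fp$.

At any other prime, $A'=A-A''$ with $A$ integral and $A''$ of rank one, so that $e_\fp(A')=e_\fp(A'')$. In a $2\times2$ minor of $A'$, the terms which are quadratic in $A''$ cancel. The minor thus has valuation at least $-e_\fp(A'')$. This proves (1).

For $y$ as in (2) we have $Ay=A'y$. This vector is integral at every prime, since at least one of $A,A'$ is.
\end{proof}

\subsection{The choice of pivots}

The Chinese remainder theorem produces a pivot, but its entries may be as large as the denominator of $A$. That would bring back the exponential growth. We use a sieve instead. Small solutions of coprimality conditions play a similar role in Storjohann's work \cite{St} on the extended gcd problem.

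\begin{lem}
\label{lemma 4.4}
There is an absolute constant $C_0$ with the following property. Let $A\neq0$ have cyclic denominators and at most $t$ poles, where $t\geq2$. Let $B\geq Nt^{C_0}$ be an integer. Choose all coordinates of the entries of $x\in\cO^N$ independently and uniformly from $\{1,\dots,B\}$. Then $x$ is a pivot with probability $\gg(\log t)^{-8}$.
\end{lem}

\begin{proof}
If there is no pole, we need only $Ax\neq0$, which has probability at least $1-1/B$. Otherwise the condition at a pole already implies $Ax\neq0$.

Let $\fp$ be a pole, with generator $\varpi$. The reduction of $\varpi^{e_\fp(A)}A$ modulo $\fp$ is nonzero and its $2\times2$ minors vanish, so it has rank one. The condition at $\fp$ therefore says that $x$ avoids one hyperplane modulo $\fp$ and one hyperplane modulo $\overline\fp$. In total $x$ must avoid at most $2t$ hyperplanes, at most two for each prime $\fq$ of $R$.

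For a rational prime $p$, let $\rho(p)$ be the proportion of forbidden vectors in $(\cO/p\cO)^N$. We have $\rho(2)=0$. For odd $p$,
\[
1-\rho(p)\geq\prod_{\fq|p}\left(1-\frac1{N\fq}\right)^2,\qquad\text{and so}\qquad\rho(p)\leq\min\left(\frac8p,\frac59\right).
\]
For squarefree $m$, the probability that $x$ is forbidden modulo every $p|m$ is $\prod_{p|m}\rho(p)+r_m$ with $|r_m|\leq4Nm/B$. Indeed, there are at most $4N$ coordinates, and each is within total variation $m/B$ of uniform modulo $m$.

We apply the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} in dimension $8$. It gives an absolute constant $C_1$ such that, for $z\geq2$, the probability that $x$ is forbidden modulo no prime $p\leq z$ is at least
\[
\frac12\prod_{p\leq z}(1-\rho(p))-\sum_{m\leq z^{C_1}}|r_m|\ \geq\ \frac{\kappa}{(\log z)^8}-\frac{4Nz^{2C_1}}B,
\]
where the sum is over squarefree $m$ and $\kappa>0$ is absolute.

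A hyperplane modulo a prime above $p>z$ contains $x$ with probability at most $1/z+1/B$. To see this, take an entry of $x$ which occurs in its equation, and fix all coordinates except the coordinate $a_0$ of that entry. Altogether, $x$ is a pivot with probability at least
\[
\frac{\kappa}{(\log z)^8}-\frac{4Nz^{2C_1}}B-2t\left(\frac1z+\frac1B\right).
\]
Take $z$ to be a large fixed power of $t$, and then take $C_0$ large.
\end{proof}

The output of the elimination is the following.

\begin{prop}
\label{proposition 4.5}
Let $N\geq2$, $g\in G_N$, $k=d(g)$ and $L=N(k+\log N)$. There are an integer $r\leq N$ and unitary matrices $W_0=g,W_1,\dots,W_r=1_N$ over $E$ such that, for $0\leq i<r$:\\
(1) $\Delta_iW_i$ has entries in $\cO$ for some nonzero $\Delta_i\in\cO$ of size $O(L)$,\\
(2) there is $b_i\in\cO^N$ of size $O(L)$ such that $W_iy=W_{i+1}y\in R^N$ for all $y\in R^N$ with $b_i^{\ast}y=0$.
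\end{prop}

\begin{proof}
Put $B=(N(k+1))^{C_2}$ for a large integer $C_2$. The matrix $A_0=1-g$ has no poles. While $A_i\neq0$, we choose a pivot $x_{i+1}$ for $A_i$ with coordinates in $\{1,\dots,B\}$, and define $A_{i+1}$ by \eqref{step}. By Lemmas \ref{lemma 4.1} and \ref{lemma 4.3}, each $W_i=1-A_i$ is unitary, each $A_i$ has cyclic denominators, and there are at most $N$ steps.

We check that the next pivot always exists. Let $P=[\,x_1\ \cdots\ x_i\,]$. The first $i$ steps are Gaussian elimination on the first $i$ diagonal entries of
\[
\left[\begin{array}{cc}P^{\ast}A_0P&P^{\ast}A_0\\A_0P&A_0\end{array}\right].
\]
Hence $\det(P^{\ast}A_0P)=\prod_{j<i}x_{j+1}^{\ast}A_jx_{j+1}\neq0$, and
\[
A_i=A_0-A_0P\,(P^{\ast}A_0P)^{-1}P^{\ast}A_0.
\]
It follows that $\Delta_iA_i$ has entries in $\cO$ for $\Delta_i=2^k\det(2^kP^{\ast}A_0P)$. Since $\|\tau A_0\|\leq2$, we have
\[
[\Delta_i]\leq2^k\left(2^{k+5}N^2B^2\right)^N.
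\]
Every pole of $A_i$ divides $\Delta_i$. The number of poles is therefore at most $4\log_2[\Delta_i]$, which is bounded by some $t=O(C_2N^2(k+1)^2)$ with $t\geq2$. If $C_2$ is a sufficiently large absolute constant, then $B\geq Nt^{C_0}$ and Lemma \ref{lemma 4.4} supplies $x_{i+1}$.

As $\log B=O(k+\log N)$, the bound on $[\Delta_i]$ proves (1). For (2), take $b_i=(\Delta_iA_i)^{\ast}x_{i+1}$ and use Lemma \ref{lemma 4.3}(2). The size of $b_i$ is $O(L)$ because $\|\tau A_i\|\leq2$.
\end{proof}

\section{Word Lengths and Circuits}
\label{section 5}

\subsection{The word length}

Let $c_1=c(1)$ and $c_2=c(2c_1)$ be the integers given by Proposition \ref{proposition 3.4}, and put $c=2c_1+2c_2$. These are absolute constants. We first allow $c$ additional coordinates.

\begin{prop}
\label{proposition 5.1}
Let $N\geq2$ and $g\in G_N$ with $d(g)=k$. In $G_{N+c}$ we have
\[
\ell(\diag[g,1_c])=O\left(N^3(k+\log N)\right).
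\]
\end{prop}

\begin{proof}
Keep the notation of Proposition \ref{proposition 4.5}. Put $M=N+c_1+c_2$, so that
\[
R^{N+c}=R^M\oplus R^{c_1}\oplus R^{c_2}.
\]
Extend each $W_i$ by the identity to an $M\times M$ matrix.

We begin by replacing the $W_i$ by isometric embeddings over $R$. For $0\leq i<r$, Proposition \ref{proposition 3.4} gives a frame $Y_i$ in $R^{N+c_1}\subset R^M$ whose span contains $b_i$. It has at most $c_1$ columns, and $d(Y_i)=O(L)$. Let $Y_{-1}$ and $Y_r$ be empty, and put $W_{-1}=W_0$. For $-1\leq i\leq r$ define
\begin{equation}
\label{embedding}
\Phi_i=\left[\begin{array}{c}W_i(1_M-Y_iY_i^{\ast})\\Y_i^{\ast}\\0\end{array}\right]:E^M\to E^M\oplus E^{c_1}\oplus E^{c_2},
\end{equation}
where zero rows are appended to $Y_i^{\ast}$ if necessary. Then $\Phi_i^{\ast}\Phi_i=1_M$.

For $0\leq i<r$, the columns of $1_M-Y_iY_i^{\ast}$ lie in $R^M$ and are orthogonal to $b_i$. By Proposition \ref{proposition 4.5}(2), the matrix $\Phi_i$ has entries in $R$. The valuation of $\Delta_i$ at the prime above $2$ is $O(L)$, so Proposition \ref{proposition 4.5}(1) gives $d(\Phi_i)=O(L)$. Both statements are clear for $i=-1$ and $i=r$. Moreover, for $0\leq i\leq r$,
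\begin{equation}
\label{agree}
\Phi_{i-1}y=W_{i-1}y=W_iy=\Phi_iy\qquad\text{if }Y_{i-1}^{\ast}y=0\text{ and }Y_i^{\ast}y=0.
\end{equation}

Next we join consecutive embeddings by short words. Apply Proposition \ref{proposition 3.4} to the columns of $Y_{i-1}$ and $Y_i$. We obtain a frame $F_i$ in $R^M$ whose span contains them, with at most $c_2$ columns and $d(F_i)=O(L)$. Let $J_i$ be a frame with the same number of columns, made of standard basis vectors of the last summand $R^{c_2}$. It is orthogonal to the images of $\Phi_{i-1}$ and $\Phi_i$. With the notation \eqref{swap}, set
\[
S_i=S(J_i,\Phi_iF_i)\,S(\Phi_{i-1}F_i,J_i)\in G_{N+c}.
\]
Then $S_i\Phi_{i-1}F_i=\Phi_iF_i$. If $y$ is orthogonal to $F_i$, then $\Phi_{i-1}y=\Phi_iy$ by \eqref{agree}. This vector is orthogonal to $\Phi_{i-1}F_i$, $\Phi_iF_i$ and $J_i$, so it is fixed by $S_i$. Therefore
\[
S_i\Phi_{i-1}=\Phi_i.
\]
By Lemma \ref{lemma 2.2}(1), we have $\ell(S_i)=O(NL)$ and $d(S_i)=O(L)$.

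The product $S=S_r\cdots S_0$ satisfies $S\Phi_{-1}=\Phi_r$, with $\ell(S)=O(N^2L)$ and $d(S)=O(NL)$. Now $\Phi_r$ is the inclusion of $R^M$, and $\Phi_{-1}$ is the restriction of $\diag[g,1_c]$ to $R^M$. So $S\cdot\diag[g,1_c]$ fixes $R^M$ pointwise. Being unitary, it has the form
\[
S\cdot\diag[g,1_c]=\diag[1_M,h],\qquad h\in G_{c_1+c_2},\quad d(h)=O(NL).
\]
The rank $c_1+c_2$ is an absolute constant, so Lemma \ref{lemma 2.2}(2) gives $\ell(h)=O(NL)$. Hence $\ell(\diag[g,1_c])=O(N^2L)$.
\end{proof}

\begin{thm}
\label{theorem 5.2}
For $N\geq2$ and $g\in G_N$ with $d(g)=k$, we have $\ell(g)=O(N^3(k+\log N))$. Such a word can be found in expected time polynomial in $N$ and $k$.
\end{thm}

\begin{proof}
If $N\leq c+1$, use Lemma \ref{lemma 2.2}(2). Otherwise the same lemma gives a word $w$ of length $O(N(k+1))$ with $wg=\diag[g',1_c]$ and $d(g')=O(k+1)$. Apply Proposition \ref{proposition 5.1} to $g'\in G_{N-c}$.

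All the numbers in the construction have polynomial bit length. Most steps consist of linear algebra over $E$, the Euclidean algorithm in $\cO$, and numerical approximation of square roots of matrices of bounded dimension. Two steps are randomized. Representations by four squares are found in expected polynomial time by the unconditional algorithm of Rabin and Shallit \cite{RS}. Pivots are found by sampling as in Lemma \ref{lemma 4.4}. Testing a pivot needs no factorization: if $\nu\in R$ is the least common denominator of $A$, the conditions are that $Ax\neq0$ and that $\nu x^{\ast}Ax$ is coprime to $\nu$.
\end{proof}

\subsection{Clifford+$T$ circuits}

We now work in Case II with $N=2^n$. The passage from generators to circuits follows \cite{GS}. We include it in order to count the gates.

\begin{thm}
\label{theorem 5.3}
If $g\in G_{2^n}$ has determinant one and $d(g)=k$, then it has an ancilla-free Clifford+$T$ circuit with $O(8^nn(k+n))$ gates.
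\end{thm}

\begin{proof}
Take the word given by Theorem \ref{theorem 5.2}. Write $\gX=(i\gX)(-i1_2)$ and $\gH=(i\gH)(-i1_2)$, and move all diagonal factors to the right. This conjugates the blocks $i\gX$ and $i\gH$ by powers of $\gT$. The diagonal matrix left at the end has determinant one, and its entries are powers of $\omega$. It is a product of $N-1$ two-level matrices with blocks
\[
\diag[\omega^j,\omega^{-j}]=\gT^{-j}(i\gX)\gT^j\cdot\gZ(i\gX)\gZ.
\]
We have $\gX=\gH\gZ\gH$, and $\gH=V\gZ V^{-1}$ for $V=\gT^2\gH\gT\gH$. So it suffices to implement $(V(i\gZ)V^{-1})_{[a,b]}$ with $O(n)$ gates, where $V$ is a word of bounded length in $\gH,\gT$.

With $O(n)$ NOT and CNOT gates we move the basis states $a,b$ to $1\cdots10$ and $1\cdots11$. After conjugating by $V$ on the last qubit, it remains to apply $i\gZ$ to that qubit, controlled on the other $n-1$ qubits. Split the controls into two halves. Let $\mathsf C_1,\mathsf C_2$ apply $\gX$ to the last qubit, controlled on the first and on the second half. Then $(\gT^{-1}\mathsf C_1\gT\mathsf C_2)^2$ acts on the last qubit by $(\gT^{-1}\gX\gT\gX)^2=i\gZ$ when all controls are $1$, and trivially otherwise.

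By \cite[Lemma 7.2]{B}, on $n$ qubits a NOT gate with at most $\lceil n/2\rceil$ controls is a product of $O(n)$ gates with at most two controls. The idle qubits may be in any state. The Toffoli gate has an exact ancilla-free Clifford+$T$ circuit, and the theorem follows.
\end{proof}

\section{Approximation and Lower Bounds}
\label{section 6}

\subsection{Rounding a frame}

In this subsection and the next, the denominator need not be a power of $2$. The approximated matrices are real in Case I and complex in Case II. We correct inner products by digit expansions against a vector $(1,\beta,\beta^2)$, a device familiar from lattice cryptography \cite{MP}.

\begin{prop}
\label{proposition 6.1}
There is an absolute constant $C_3$ with the following property. Let $U$ be an $N\times r$ matrix with orthonormal columns and at most $N/12$ nonzero rows. Let $0<\varepsilon<1$, and let $q\geq C_3N^2\varepsilon^{-3}$ be an integer. Then there is $V\in\Mat_{N,r}(\cO)$ with
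\[
V^{\ast}V=q^2\cdot1_r,\qquad\|q^{-1}V-U\|\leq\varepsilon.
\]
\end{prop}

\begin{proof}
We have $r\leq N/12$. Among the zero rows of $U$ we reserve, for each $1\leq j\leq r$, a set $I_j$ of three rows and a set $I_j'$ of eight rows, all disjoint. Entries of $V$ not specified below are zero. Put $\eta=\varepsilon^2/4$.

On the nonzero rows of $U$, let the $j$-th column of $V$ be an integral vector $x_j$ such that each $\tau x_j$ differs by $O(1)$ in every entry from $(1-\eta)q$ times the $j$-th column of $U$. Then
\begin{equation}
\label{gram}
\tau(x_i^{\ast}x_j)=(1-\eta)^2q^2\delta_{ij}+O(q\sqrt N).
\end{equation}

We first make the columns orthogonal. Let $\beta=\lceil C_4(N+(q\sqrt N)^{1/3})\rceil$ for a large absolute constant $C_4$. On the rows $I_i$, the $i$-th column is $(1,\beta,\beta^2)$ and the earlier columns are zero. For $j>i$, the $j$-th column on these rows will be a vector $y_{ij}\in\cO^3$ whose entries have coordinates less than $\beta$ in absolute value. Columns $i<j$ are orthogonal if and only if
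\[
(1,\beta,\beta^2)\,y_{ij}=-x_i^{\ast}x_j-\sum_{h<i}y_{hi}^{\ast}y_{hj}.
\]
We solve these equations by induction on $i$. By \eqref{gram}, the right side has $[\,\cdot\,]\leq O(q\sqrt N)+48N\beta^2<\beta^3$. Expanding each of its coordinates in base $\beta$, with its sign, gives $y_{ij}$.

We next correct the norms. Let $D_j$ be $q^2$ minus the squared norm of the $j$-th column constructed so far. For every $\tau$,
\[
\tau D_j=(2\eta-\eta^2)q^2+O(\beta^4),\qquad\beta^4=O\left(N^4+q^{4/3}N^{2/3}\right)=O\left(C_3^{-2/3}\varepsilon^2q^2\right).
\]
For large $C_3$, Lemma \ref{lemma 3.1} writes $D_j=z_j^{\ast}z_j$ with $z_j\in\cO^8$. Put $z_j$ on the rows $I_j'$ of the $j$-th column. This does not change the inner products of different columns, so $V^{\ast}V=q^2\cdot1_r$.

Finally, $q^{-1}U^{\ast}V=(1-\eta)1_r+Q$ with $\|Q\|=O(N/q)$. Therefore
\[
\|q^{-1}V-U\|^2=\|2\eta1_r-Q-Q^{\ast}\|\leq\varepsilon^2.\qedhere
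\]
\end{proof}

\subsection{The approximation theorem}

\begin{thm}
\label{theorem 6.2}
There is an absolute integer $C$ with the following property. Let $N\geq48$, $0<\varepsilon<1$, and let $q\geq CN^2\varepsilon^{-3}$ be an integer. For $u\in\mathrm{SO}(N)$ in Case I, or $u\in\mathrm{SU}(N)$ in Case II, there is $g\in\Mat_N(q^{-C}\cO)$ with $g^{\ast}g=1$ and $\|g-u\|\leq\varepsilon$.
\end{thm}

\begin{proof}
Divide the coordinates into $48$ nonempty blocks, each of size at most $N/24$. We clear the blocks of $u$ below the diagonal, one block column at a time. For $i<j$, the $(j,i)$ block can be cleared by a unitary matrix of determinant one acting on blocks $i$ and $j$, real in Case I. Indeed, the submatrix formed by the $(i,i)$ and $(j,i)$ blocks has rank at most the size of block $i$. At the end we have a block diagonal matrix of determinant one. Using diagonal matrices of determinant one on pairs of consecutive blocks, we make each of its blocks have determinant one. Thus $u$ is a product of $O(1)$ matrices of determinant one, each acting on at most $N/12$ coordinates.

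Each factor is a product of at most four unitary involutions on the same coordinates. This is well known, see \cite{Ra}. In Case I, a plane rotation is a product of two reflections. In Case II, diagonalize the factor as $\diag[\lambda_1,\dots,\lambda_m]$ and put $\mu_j=\lambda_1\cdots\lambda_j$, so that $\mu_m=1$. It is the product of two matrices having the blocks $\diag[\mu_j,\mu_j^{-1}]$ in positions $(j,j+1)$, one for odd $j<m$ and one for even $j<m$. Each such block is the product of the involutions $\left[\begin{smallmatrix}0&\mu_j\\\mu_j^{-1}&0\end{smallmatrix}\right]$ and $\gX$.

So $u$ is a product of $O(1)$ matrices $1-2UU^{\ast}$ with $U$ as in Proposition \ref{proposition 6.1}. Apply that proposition with $\varepsilon'$ equal to a small constant times $\varepsilon$. The matrix $1-2q^{-2}VV^{\ast}$ is unitary and lies within $4\varepsilon'$ of $1-2UU^{\ast}$. We take $g$ to be the product of these matrices.
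\end{proof}

Taking for $q$ the least admissible power of $2$ gives the first assertion of Theorem \ref{theorem 1.3}.

\subsection{Lower bounds}

\begin{thm}
\label{theorem 6.3}
Let $N\geq48$.\\
(1) Let $0<\varepsilon\leq\frac12$. If every $u\in\mathrm{SO}(N)$ lies within $\varepsilon$ of some $g\in G_N$ with $d(g)\leq k$, then $k\gg\log(N/\varepsilon)$.\\
(2) If $k$ exceeds a suitable absolute multiple of $\log N$, then some $g\in G_N$ with $d(g)\leq k$ has $\ell(g)\gg N^2k/\log N$. In Case II with $N=2^n$, some $g$ with $d(g)\leq k$ and $\det g=1$ requires $\gg4^nk/\log n$ gates in any ancilla-free Clifford+$T$ circuit.
\end{thm}

\begin{proof}
(1) The entry $g_{11}$ takes at most $(2^{k+1}+1)^4$ values, and these must come within $\varepsilon$ of every point of $[-1,1]$. So $2^{4k}\gg1/\varepsilon$. Next, the average of $|\tau x|^2$ over $\tau$ is at least $1$ for nonzero $x\in\cO$. Hence a column of $g$ has at most $4^k$ nonzero entries. Taking $u$ with all entries of its first column equal to $N^{-1/2}$, we get $1-4^k/N\leq\varepsilon^2\leq\frac14$. The two inequalities prove (1).

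(2) Let $\varepsilon=2^{-\kappa k}$ for a small absolute $\kappa>0$. By Theorem \ref{theorem 6.2}, every element of $\mathrm{SO}(N)$ lies within $\varepsilon$ of some $g$ with $d(g)\leq k$. The determinant of $g$ is a power of $\omega$ and lies within $N\varepsilon$ of $1$, so it equals $1$.

For real skew-symmetric $X,Y$ of norm at most $\frac14$, the power series gives $\|e^X-e^Y\|\geq\frac12\|X-Y\|$. By comparing volumes, this ball contains at least $(20\varepsilon)^{-N(N-1)/2}$ points at mutual distance at least $5\varepsilon$. Their exponentials have distinct approximants. Thus the logarithm of the number of $g$ with $\det g=1$ and $d(g)\leq k$ is $\gg N^2k$. There are $O(N^4)$ generators, and $O(n^2)$ choices for a gate on $n$ qubits. Counting words and circuits proves (2).
\end{proof}

We close with the questions which remain open.

\begin{rem}
$\text{ }$\\
(1) We have not determined the exact order of the largest word length. For $k$ larger than a suitable multiple of $\log N$, it lies between constant multiples of $N^2k/\log N$ and $N^3k$. The extra factor $N$ comes from the minors $\Delta_i$, whose bit length can be of order $Nk$. When ancillas are allowed, the circuits of \cite{K} are shorter than ours.\\
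(2) The absolute constants in Theorems \ref{theorem 5.2} and \ref{theorem 6.2} are large, and we have made no attempt to reduce them. The results concern growth in $N$ and do not improve synthesis on a few qubits.\\
(3) The algorithm always returns a correct word, but it uses randomness to find pivots and sums of four squares. We have not obtained a deterministic version running in polynomial time.
\end{rem}

\end{document}
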